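\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\RR^{N+1}_-}
\newcommand{\e}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{A free boundary meeting a diffusive plane:\\ a short route to the obstacle problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A one-phase free boundary problem in the lower half space is coupled to a diffusion on the bounding plane. Caffarelli, Roquejoffre and Tomasetti showed that the free boundary reaches the plane along a Lipschitz surface, and that the flux through the plane is bounded below and H\"older continuous up to that surface. The trace of the solution therefore solves an obstacle problem.

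\noindent We give a short proof of both results. The solution $u$ is obtained by direct minimisation, and is compared with barriers built from its own trace $f$. This yields $|u-(f+y)^+|\leq Cf|y|$, from which the H\"older continuity of the flux follows with every exponent less than~1.
\end{abstract}

\section{Introduction}

\subsection{Model and question}
Write $X=(x,y)\in\RR^N\times\RR$ and $\HH=\{y<0\}$, and let $\varphi$ be a smooth concave function on $\RR^N$. The unknowns are a function $u\geq0$ and its free boundary $\Gamma=\partial\{u>0\}\cap\HH$, subject to
\begin{equation}\label{e1.1}
\left\{
\begin{array}{rl}
\Delta u=0&\quad\hbox{in }\{u>0\}\cap\HH,\\
|\nabla u|=1&\quad\hbox{on }\Gamma,\\[1mm]
\min\bigl(-\Delta_xu+u_y,\ u-\varphi\bigr)=0&\quad\hbox{on }\{y=0\}.
\end{array}
\right.
\end{equation}
Thus $u\geq\varphi$ on the plane, and the exchange condition $-\Delta_xu+u_y=0$ is enforced off the coincidence set. Throughout the paper we set
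$$f(x)=u(x,0),\qquad \Omega=\{x\in\RR^N:\ f(x)>0\}.$$
The question is how $u$ and $\Gamma$ behave near $\partial\Omega$.

\subsection{Motivation and earlier work}
The problem descends from the model of Berestycki, Roquejoffre and Rossi \cite{BRR} for invasions driven by a line of fast diffusion. Caffarelli and Roquejoffre \cite{CR} studied a two-dimensional free boundary version, and found that the free boundary leaves the line like a parabola. With Tomasetti \cite{CRT}, they introduced \eqref{e1.1} and proved the two theorems stated below.

Theirs is the only proof we know of. It builds $u$ from a singularly perturbed semilinear equation, using uniform gradient bounds, moving planes and an auxiliary axially symmetric solution. The flux $u_y$ is then analysed through blow-ups, a Liouville type lemma, an integral estimate, a covering argument and Poisson kernel bounds. None of these steps is needed here. The contact of a one-phase free boundary with a fixed boundary carrying \emph{prescribed} data is studied in \cite{KKS,CS}; we do not use those results either.

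\subsection{Main results}
We denote by $B_r^N(x)$ the balls of $\RR^N$, omitting the centre when it is $0$. We denote by $B_r^-(x)$ the part lying in $\HH$ of the ball of $\RR^{N+1}$ with centre $(x,0)$ and radius $r$. As in \cite{CRT}, we assume
\begin{equation}\label{e1.2}
\varphi=1\ \hbox{ in }B_1^N,\qquad \mathrm{supp}\,\varphi^+\subset B^N_{1+\rho_0}.
\end{equation}
Strict concavity outside $B_1^N$, also assumed there, will not be required.

By a solution we mean a continuous function on $\overline{\HH}$ for which the first two lines of \eqref{e1.1} hold classically, $\Gamma$ being analytic, and the third holds almost everywhere. We also require that $f\in W^{2,p}_{loc}(\RR^N)$ for all $p<\infty$, that $u$ be $C^1$ up to $\Omega$, and that $u_y(\cdot,0)$ be bounded.

\begin{thm}\label{t1.1}
There is $\rho_1>0$, depending only on $N$, such that for $\rho_0<\rho_1$ Problem \eqref{e1.1} has a compactly supported solution with the following properties.
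\begin{enumerate}
\item $B^N_{1+\rho_1}\subset\Omega$.
\item For some $\theta_0>0$, we have $\partial_ef(x)\leq0$ whenever $x\neq0$ and the angle between $e$ and $x$ is at most $\theta_0$.
\item $\Omega$ is a bounded Lipschitz domain, and $\overline\Gamma\cap\{y=0\}=\partial\Omega$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t1.2}
For this solution there is $\delta>0$ such that $u_y(x,0)\geq\delta$ in $\Omega$. For every $\alpha\in(0,1)$, the function $u_y(\cdot,0)$ extends from $\Omega$ to an element of $C^\alpha(\overline\Omega)$, equal to $1$ on $\partial\Omega$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{CRT}, where the H\"older exponent is a small unspecified one. They say that, near $\partial\Omega$, the trace solves $\Delta f=g\mathbf 1_{\{f>0\}}$ with $g$ positive and H\"older continuous. This is the obstacle problem in the form treated in \cite{C98}.

The proof rests on one observation. As soon as $\Delta f$ is bounded, the function $f(x)+y$ can be turned into a subsolution, or into a supersolution, by adding a quadratic polynomial. Near a point where $f$ is small, this polynomial changes the vertical slope by $O(f)$ only.

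\subsection{Organisation of the paper}
In Section 2 we minimise an energy and establish the monotonicity properties of the minimiser. In Section 3 we bound $\Delta f$ and derive the equation on the plane. Section 4 contains the main estimate and the proof of Theorem \ref{t1.1}. Theorem \ref{t1.2} is proved in Section 5.

Apart from basic facts on Sobolev spaces and on the Poisson equation \cite{GT}, we use the following classical results. In (A) and (B), $v\geq0$ is a local minimiser of $\int|\nabla v|^2+|\{v>0\}|$ in an open subset $U$ of $\RR^{N+1}$.
\begin{itemize}
\item[(A)] \cite[Sections 2, 3]{AC} The function $v$ is locally Lipschitz, and harmonic where positive. There is $c_0=c_0(N)\in(0,1]$ such that, if $v\leq c_0r$ in a ball of radius $r$ contained in $U$, then $v$ vanishes at its centre.
\item[(B)] \cite{C87,KN} Wherever $\{v>0\}$ is locally the region on one side of a Lipschitz graph, its boundary is analytic, $v$ is smooth up to it, and $|\nabla v|=1$ on it. (Minimisers are viscosity solutions, see \cite{V}.)
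\item[(C)] \cite{BS} Steiner symmetrisation in one variable maps nonnegative $H^1$ functions to $H^1$ functions and does not increase the Dirichlet integral.
\item[(D)] \cite[Corollary 8.36]{GT} If $w\in H^1\cap L^\infty$ is harmonic in $B_r^-(x_0)$ and its trace on the plane is $C^{1,\alpha}$, then $w$ is $C^{1,\alpha}$ in the closure of $B^-_{r/2}(x_0)$, where
$$[\nabla w]_\alpha\leq C\bigl(r^{-1-\alpha}\|w\|_\infty+[\nabla_xw(\cdot,0)]_\alpha\bigr).$$
\item[(E)] (Hopf's lemma) If $w\geq0$ is continuous, superharmonic and not identically zero in $B_{2r}^-(x_0)$, then $w\geq c|y|$ in $B_r^-(x_0)$ for some $c>0$.
\end{itemize}

\section{Construction of a solution to \eqref{e1.1}: the minimiser}

From now on $\varphi$ is any smooth concave function with $\max\varphi=\varphi(0)=1$ and $\{\varphi\geq0\}$ compact. This covers both \eqref{e1.2} and the obstacle $1-|x|^2$. Constants may depend on $N$ and $\varphi$.

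For $k\in H^1(\RR^N)$ let $E(k)=\int_{\RR^N}|\nabla k|^2$. We consider the energy $J=P+D+V$, which already appears in \cite[Section 3]{CRT}, where
$$P(v)=E\bigl(v(\cdot,0)\bigr),\qquad D(v)=\int_{\HH}|\nabla v|^2,\qquad V(v)=|\{v>0\}\cap\HH|.$$
A function $v\in H^1(\HH)$ is \emph{admissible} if $v\geq0$, $v(\cdot,0)\in H^1(\RR^N)$ and $v(\cdot,0)\geq\varphi$. For instance, $(\varphi^+(x)+y)^+$ is admissible and has finite energy.

Replacing $v$ by $\min(v,1)$ lowers $J$, strictly unless $v\leq1$; and $v\leq1$ implies $\int v^2\leq V(v)$. So there is a minimising sequence that is bounded in $H^1(\HH)$, with traces bounded in $H^1(\RR^N)$. By weak compactness and Fatou's lemma a minimiser exists, and every minimiser takes its values in $[0,1]$.

We write $\vee$ and $\wedge$ for max and min. Each $F\in\{E,P,D,V\}$ satisfies
\begin{equation}\label{e2.1}
F(v\vee w)+F(v\wedge w)=F(v)+F(w).
\end{equation}

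\begin{lm}\label{l2.1}
Some minimiser is nondecreasing in $y$. Moreover, the trace $f$ of any minimiser satisfies
\begin{equation}\label{e2.2}
E(f)\leq E(k)\quad\hbox{for all $k\in H^1(\RR^N)$ with }\varphi^+\leq k\leq f.
\end{equation}
\end{lm}

\begin{pf}
Let $u$ be a minimiser, and let $u^*(x,\cdot)$ be the nondecreasing rearrangement of $u(x,\cdot)$ on $(-\infty,0]$. We have $V(u^*)=V(u)$ and, by (C) applied to the even extension of $u$, $D(u^*)\leq D(u)$. The trace of $u^*$ is $m(x)=\max_yu(x,y)\geq f(x)$.

We have no control on $E(m)$, so we truncate. Let $\bar f$ be the unique minimiser of $E$ on the closed convex set
$$\mathcal A=\{k\in H^1(\RR^N):\ \varphi^+\leq k\leq m\},$$
which is bounded in $L^2$ and contains $f$. Set $\bar u(x,y)=\bar f(x)\wedge u^*(x,y)$.

For almost every $y$ we have $\bar f\vee u^*(\cdot,y)\in\mathcal A$, so \eqref{e2.1} gives $E(\bar u(\cdot,y))\leq E(u^*(\cdot,y))$. Also $|\bar u_y|\leq|u^*_y|$ and $0\leq\bar u\leq u^*$. Hence $\bar u$ is admissible, has trace $\bar f$, and
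$$D(\bar u)\leq D(u),\qquad V(\bar u)\leq V(u),\qquad E(\bar f)\leq E(f).$$
So $\bar u$ is a minimiser, and it is nondecreasing in $y$. The three inequalities must be equalities. In particular $f=\bar f$, which implies \eqref{e2.2}.
\end{pf}

All the geometric information will come from the next lemma. Comparison with dilates is a classical device for the Bernoulli problem (Lavrentiev's principle, see \cite{T}), and so is the use of \eqref{e2.1} (see \cite{V}). The energy on the plane scales differently from the other terms, and \eqref{e2.2} is what gives it the right sign.

\begin{lm}\label{l2.2}
Let $u$ and $\tilde u$ be minimisers for the obstacles $\varphi$ and $\tilde\varphi$. Let $Z$ be a point of the plane, $\lambda>1$, and $T(X)=Z+\lambda(X-Z)$. If $\tilde\varphi^+\circ T\leq\varphi^+$ on the plane, then $\tilde u\circ T\leq u$.
\end{lm}

\begin{pf}
By scaling, $w=\tilde u\circ T$ minimises $\lambda^{-1}P+D+\lambda^2V$ for the obstacle $\tilde\varphi\circ T$. For $F=P,D,V$, set
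$$[F]=F(u\vee w)-F(u)=F(w)-F(u\wedge w).$$
Testing $u$ against $u\vee w$, and $w$ against $u\wedge w$, we obtain
$$[P]+[D]+[V]\geq0\geq\lambda^{-1}[P]+[D]+\lambda^2[V].$$
Therefore $(1-\lambda^{-1})[P]\geq(\lambda^2-1)[V]$. But $[V]\geq0$, while $[P]\leq0$ by \eqref{e2.2} for $\tilde u$. Hence $[P]=[V]=0$, and then $[D]=0$.

So $u$ and $u\vee w$ are two minimisers with the same positivity set, up to a null set. If they were different, their average would have smaller energy, by the strict convexity of $P+D$.
\end{pf}

Take $\tilde\varphi=\varphi$. By concavity, the hypothesis of the lemma holds for every $\lambda>1$ if $Z$ is a maximum point of $\varphi$. Letting $\lambda\to1$, we see that the minimiser is unique. We call it $u$, and we have proved:
\begin{gather}
u\hbox{ is nondecreasing in $y$; in particular }0\leq u\leq f\leq1,\label{e2.3}\\
u\hbox{ is nonincreasing along every ray issued from a maximum point of }\varphi.\label{e2.4}
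\end{gather}
Facts (A) and (B) apply to $u$ in $\HH$. In particular, $u=0$ for $y\leq-1/c_0$.

\section{Construction of a solution to \eqref{e1.1}: the equation on the plane}

We start with an energy comparison of a familiar kind. It asks for no regularity of $\Gamma$, and very little of the barrier.

\begin{lm}\label{l3.1}
Let $Q\subset\HH$ be a bounded cylinder and $w\in H^1(Q)$.
\begin{itemize}
\item[(i)] If $\Delta w\geq0$ and $|\nabla w|>1$ in $Q$, and $w\leq u$ on $\partial Q$, then $w\leq u$ in $Q$.
\item[(ii)] If $\Delta w\leq0$ and $|\nabla w|<1$ in $Q$, and $u\leq w^+$ on $\partial Q$, then $u\leq w^+$ in $Q$.
\end{itemize}
\end{lm}

\begin{pf}
(i) Let $\zeta=(w-u)^+\in H_0^1(Q)$ and $S=Q\cap\{w>0=u\}$. As $\int\nabla w\cdot\nabla\zeta\leq0$,
$$0\leq J(u+\zeta)-J(u)=\int_Q\bigl(2\nabla w\cdot\nabla\zeta-|\nabla\zeta|^2\bigr)+|S|\leq|S|-\int_Q|\nabla\zeta|^2.$$
Almost everywhere on $S$ we have $|\nabla\zeta|=|\nabla w|>1$. Hence $|S|=0$, and then $\zeta=0$.

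(ii) Let $\zeta=(u-w^+)^+\in H_0^1(Q)$ and $S=Q\cap\{u>0\geq w\}$. As $\int\nabla w\cdot\nabla\zeta\geq0$, we have $\int_Q\nabla w^+\cdot\nabla\zeta\geq-\int_S\nabla w\cdot\nabla\zeta$. Therefore
\begin{align*}
0\geq J(u)-J(u-\zeta)&=\int_Q\bigl(|\nabla\zeta|^2+2\nabla w^+\cdot\nabla\zeta\bigr)+|S|\\
&\geq\int_{Q\setminus S}|\nabla\zeta|^2+\int_S\bigl(|\nabla\zeta-\nabla w|^2+1-|\nabla w|^2\bigr).
\end{align*}
Again $|S|=0$ and $\zeta=0$.
\end{pf}

\begin{lm}\label{l3.2}
There is $K\geq1$ such that $|\Delta f|\leq K+1$ in $\RR^N$ and
\begin{equation}\label{e3.1}
f(x)+Ky\leq u(x,y)\leq f(x)\quad\hbox{in }\HH.
\end{equation}
\end{lm}

\begin{pf}
Let $M$ be the maximum of $|\Delta\varphi|$ on $\{\varphi\geq0\}$, so that $\Delta\varphi^+\geq-M$ in the sense of distributions. Set $K=2(M+N+1)$. Below, $\eta\in C_c^\infty(\RR^N)$ is nonnegative and $\e>0$ tends to $0$.

\smallskip\noindent\emph{Step 1: $\Delta f\geq-M$.} This is an inequality of Lewy--Stampacchia type \cite{LS}. Write $k=(f-\e\eta)\vee\varphi^+=f-\e\eta+\zeta$, where $0\leq\zeta\leq\e\eta$. Since $k=\varphi^+$ on $\{\zeta>0\}$, \eqref{e2.2} gives
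$$E(f)\leq E(k)=E(f-\e\eta)+2\int\nabla\varphi^+\cdot\nabla\zeta-E(\zeta)\leq E(f-\e\eta)+2M\e\int\eta.$$
Hence $\int\nabla f\cdot\nabla\eta\leq M\int\eta$.

\smallskip\noindent\emph{Step 2: proof of \eqref{e3.1}.} In $Q=B_1^N(x_0)\times(-1,0)$, consider
$$w=f(x)-|x-x_0|^2+Ky+(M+N)y^2.$$
By Step 1 we have $\Delta w\geq0$, and clearly $w_y\geq2$. On the top of $Q$ we have $w\leq f$. On the rest of $\partial Q$ we have $w\leq0$, because $f\leq1$. So Lemma \ref{l3.1}(i) gives $u\geq w$ almost everywhere in $Q$.

Letting $x_0$ run through a countable dense set, we obtain $u\geq f+Ky$ for $-1<y<0$. For $y\leq-1$ this is trivial. The upper bound is \eqref{e2.3}.

\smallskip\noindent\emph{Step 3: $\Delta f\leq K+1$.} Let $\zeta=(\e\eta(x)+y)^+$. It is positive on the set $S=\{-\e\eta(x)<y<0\}$, which has measure $\e\int\eta$, and $\nabla\zeta=(\e\nabla\eta,1)$ there. By \eqref{e3.1} and the Cauchy--Schwarz inequality,
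$$\int_Su_y=\int_{\RR^N}\bigl(f(x)-u(x,-\e\eta(x))\bigr)dx\leq K|S|,\qquad\e\int_S\nabla_xu\cdot\nabla\eta=O(\e^{3/2}).$$
Thus passing from $u$ to $u+\zeta$ increases $D$ by at most $(2K+1)|S|+o(\e)$, and $V$ by at most $|S|$. Consequently
$$0\leq J(u+\zeta)-J(u)\leq2\e\int\nabla f\cdot\nabla\eta+2(K+1)\e\int\eta+o(\e),$$
which is the claim.
\end{pf}

Since $f$ and $\Delta f$ are bounded, $f$ belongs to $W^{2,p}_{loc}$ for all $p<\infty$, and $\|f\|_{C^{1,\alpha}(\RR^N)}$ is finite for all $\alpha<1$. By \eqref{e3.1}, $u$ is continuous up to the plane, and it is positive, hence harmonic, just below $\Omega$. By (D) it is $C^{1,\alpha}$ up to $\Omega$. We set
$$g(x)=u_y(x,0)\in[0,K],\qquad x\in\Omega.$$

Let $\eta$ be a smooth function supported in a small ball of $\RR^{N+1}$ centred on $\Omega$. For small $\e$, the perturbation $u+\e\eta$ leaves $V$ unchanged. It is admissible if $\e\eta\geq0$, and with no sign condition if $f>\varphi$ on the closure of the ball. The first variation of $P+D$ is $2\int(-\Delta f+g)\,\eta(x,0)\,dx$, so
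\begin{equation}\label{e3.2}
\Delta f\leq g\ \hbox{ in }\Omega,\qquad\Delta f=g\ \hbox{ in }\Omega\cap\{f>\varphi\}.
\end{equation}
For $x\notin\Omega$ we have $u(x,\cdot)\equiv0$, and $\Delta f=0$ almost everywhere on $\{f=0\}$. So the third line of \eqref{e1.1} holds almost everywhere on the plane.

\section{Behaviour near the plane and nondegeneracy}

Where $f$ is small, the positivity set of $u$ is a thin layer, in which one expects to see the one-dimensional solution $(f+y)^+$. Here is the precise statement.

\begin{thm}\label{t4.1}
There is $C>0$ such that
\begin{equation}\label{e4.1}
\bigl|u(x,y)-(f(x)+y)^+\bigr|\leq Cf(x)|y|\quad\hbox{in }\HH.
\end{equation}
In particular,
\begin{equation}\label{e4.2}
|g(x)-1|\leq Cf(x)\quad\hbox{in }\Omega.
\end{equation}
\end{thm}

\begin{pf}
Translate so that the point under study is $x=0$, and set $a=f(0)$. Both $u(0,y)$ and $(a+y)^+$ lie between $(a+Ky)^+$ and $a$. This settles the case $a=0$ and, with $C=K/a_0$, the case $a\geq a_0$ for any given $a_0>0$. So we may assume that $a$ is positive and small.

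\smallskip\noindent\emph{Step 1: the cylinder.} We have $f\geq0$ and $|\Delta f|\leq K+1$. As in the obstacle problem \cite{C98}, Harnack's inequality gives $f\leq Ca$ in $B^N_{3\sqrt a}$, and the interior gradient estimate then gives $|\nabla f|\leq C\sqrt a$ in $B^N_{2\sqrt a}$. Hence there is $\Lambda\geq1$, independent of the point, such that
\begin{equation}\label{e4.3}
f\leq c_0\Lambda a,\qquad|\nabla f|\leq\Lambda\sqrt a\qquad\hbox{in }B^N_{2\sqrt a}.
\end{equation}
Set
$$h=\Lambda a,\qquad A=(N+5)\Lambda+K,\qquad Q=B^N_{\sqrt a}\times(-h,0).$$
Fix $a_0$ so that $a<a_0$ implies $h\leq\sqrt a$ and $4Ah\leq1$. If $|x|\leq\sqrt a$, then $u\leq f\leq c_0h$ in the ball with centre $(x,-h)$ and radius $h$. By (A), $u$ vanishes on the bottom of $Q$.

\smallskip\noindent\emph{Step 2: the barriers.} Define
$$w_\pm=f(x)+y\pm q(x,y),\qquad q=\Lambda|x|^2-Ay(y+4h).$$
In $Q$ we have
$$q\geq\Lambda|x|^2,\qquad\Delta q=2N\Lambda-2A\leq-(K+1),\qquad-4Ah\leq q_y\leq-2Ah.$$
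Therefore $\Delta w_-\geq0\geq\Delta w_+$ and $\partial_yw_->1$. Moreover $0\leq\partial_yw_+\leq1-2Ah$, so that, by \eqref{e4.3},
$$|\nabla w_+|^2\leq(3\Lambda\sqrt a)^2+(1-2Ah)^2\leq9\Lambda h+1-2Ah<1.$$
Next we check that $w_-\leq u\leq w_+^+$ on $\partial Q$, recalling that $f\leq h$ there.
\begin{itemize}
\item On the top, $w_-\leq f=u\leq w_+$.
\item On the side, $q\geq h$. So $w_-\leq f-h\leq0$ and $w_+\geq f\geq u$.
\item On the bottom, $w_-\leq f-h\leq0=u$.
\end{itemize}
By Lemma \ref{l3.1}, $w_-\leq u\leq w_+^+$ in $Q$. Since $u\geq0$, this implies $|u-(f+y)^+|\leq q$ in $Q$.

On the axis we have $q(0,y)\leq4A\Lambda a|y|$, which proves \eqref{e4.1} for $-h\leq y<0$. For $y<-h$, both $u(0,y)$ and $(a+y)^+$ vanish. Finally, dividing \eqref{e4.1} by $|y|$ and letting $y\to0$ gives \eqref{e4.2}.
\end{pf}

The usual nondegeneracy argument for the obstacle problem \cite{C98} now shows that $\Gamma$ must reach the plane.

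\begin{lm}\label{l4.2}
The set $\Omega$ is bounded, and $u$ has compact support.
\end{lm}

\begin{pf}
Being Lipschitz and square integrable, $f$ tends to $0$ at infinity. By \eqref{e3.2} and \eqref{e4.2}, there is $R$ such that $f\leq1/(4N)$ and $\Delta f\geq1/2$ in $\Omega\setminus B_R^N$. Suppose that $x_0\in\Omega$ and $|x_0|>R+1$. Then $f-|x-x_0|^2/(4N)$ is subharmonic in $\Omega\cap B_1^N(x_0)$, nonpositive on the boundary of this set, and positive at $x_0$. This is impossible.

So $\Omega$ is bounded, and $\{u>0\}\subset\Omega\times(-1/c_0,0]$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{t1.1}]
Let $\varphi$ satisfy \eqref{e1.2}. Every point of $B_1^N$ is a maximum point of $\varphi$. So, by \eqref{e2.4}, $u$ is nonincreasing at $X$ in all the directions $X-(z,0)$ with $|z|<1$.

If $X_0\in\Gamma$, then for $X$ near $X_0$ these directions contain a fixed open cone of $\RR^{N+1}$. Hence $\{u>0\}$ is, near $X_0$, the region on one side of a Lipschitz graph. By (B), $\Gamma$ is analytic and $|\nabla u|=1$ on it. Together with (A), Section 3 and Lemma \ref{l4.2}, this shows that $u$ is a compactly supported solution of \eqref{e1.1}.

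\smallskip\noindent\emph{Property 1.} Let $\tilde f$ be the trace of the minimiser for $\tilde\varphi=1-|x|^2$. It is $C^1$ and lies above $(1-|x|^2)^+$. It cannot vanish at a point of $\partial B_1^N$, since its gradient would vanish there too, while $1-|x|^2$ grows linearly towards the interior. So $\tilde f>0$ in $B^N_{1+\rho_1}$, for some $\rho_1>0$ depending only on $N$. Now $\tilde\varphi^+(\lambda x)\leq\varphi^+(x)$ for all $\lambda>1$. Lemma \ref{l2.2} with $Z=0$ and $\lambda\to1$ gives $f\geq\tilde f$.

\smallskip\noindent\emph{Property 2.} Let $\Omega\subset B_R^N$ and $\theta_0=1/R$. Take $x\in\Omega\setminus\{0\}$, and a unit vector $e$ whose angle with $x$ is at most $\theta_0$. Then $z=x-|x|e$ satisfies $|z|\leq|x|\theta_0<1$, so that $|x|\partial_ef(x)=(x-z)\cdot\nabla f(x)\leq0$. Outside $\Omega$ we have $\nabla f=0$.

\smallskip\noindent\emph{Property 3.} The bounded open set $\Omega$ is star-shaped with respect to every point of $B_1^N$. It is therefore connected, and Lipschitz by the cone argument used for $\Gamma$.

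A point of $\Omega$ is not in $\overline\Gamma$, since $u>0$ near it. A point of the plane outside $\overline\Omega$ is not in $\overline\Gamma$ either, since $u=0$ near it. If $x_0\in\partial\Omega$, each half ball $B_r^-(x_0)$ contains zeros of $u$ (below $x_0$) and points where $u>0$ (just below $\Omega$), so it meets $\Gamma$. Hence $\overline\Gamma\cap\{y=0\}=\partial\Omega$.
\end{pf}

\section{H\"older continuity of the flux up to $\partial\Omega$}

At distances smaller than $f(x_0)$ from a point $x_0\in\Omega$, the free boundary is not seen and the linear theory applies. At larger distances, \eqref{e4.2} is enough.

\medskip
\begin{pf}[Proof of Theorem \ref{t1.2}]
\emph{Step 1: H\"older continuity.} Fix $\alpha\in(0,1)$, on which constants may now depend. Take $x_0,x_1\in\Omega$ with $f(x_1)\leq f(x_0)$, and set
$$r=\frac{f(x_0)}{2(K+\|\nabla f\|_\infty)}\leq1.$$
If $|x_1-x_0|\geq r/2$, then \eqref{e4.2} gives
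$$|g(x_1)-g(x_0)|\leq Cf(x_0)\leq Cr^\alpha\leq C|x_1-x_0|^\alpha.$$

Suppose that $|x_1-x_0|<r/2$. In $B_r^-(x_0)$ we have $f+Ky>0$ and $f\leq Cr$. So $u$ is positive and harmonic there, by \eqref{e3.1}, and $(f+y)^+=f+y$. Let
$$L(x,y)=f(x_0)+\nabla f(x_0)\cdot(x-x_0)+y.$$
By \eqref{e4.1} and the $C^{1,\alpha}$ bound on $f$,
$$|u-L|\leq Cr^2+[\nabla f]_\alpha\,r^{1+\alpha}\leq Cr^{1+\alpha}\quad\hbox{in }B_r^-(x_0).$$
Applying (D) to $u-L$, we obtain once more $|g(x_1)-g(x_0)|\leq C|x_1-x_0|^\alpha$.

Thus $g$ extends to an element of $C^\alpha(\overline\Omega)$. By \eqref{e4.2}, the extension equals $1$ on $\partial\Omega$.

\smallskip\noindent\emph{Step 2: the lower bound.} As $\overline\Omega$ is compact, it suffices to show that $g$ does not vanish in $\Omega$. In \cite{CRT} the sign of $u_y$ is drawn from the Robin condition that it satisfies on the plane. We use an integrated form of that idea, which requires no second derivatives of $u$ on the plane.

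Suppose that $g(x_0)=0$ for some $x_0\in\Omega$. Consider the component of $\{u>0\}\cap\HH$ lying just below $x_0$. In it, $u_y$ is harmonic and nonnegative. It is not identically zero, because $u(x_0,\cdot)$ decreases from $f(x_0)$ to $0$ along a vertical segment of this component. So $u_y$ is positive there and, by (E), $u_y\geq c|y|$ in a half ball centred at $x_0$. In that half ball,
$$W(x,y)=f(x)-u(x,y)-\frac c2y^2\geq0.$$
By \eqref{e3.2}, $\Delta W=\Delta f-c\leq g-c$, which is negative near $x_0$. In particular $W$ is not identically zero there, and (E) gives $W(x_0,y)\geq c'|y|$ for small $|y|$, with $c'>0$. Dividing by $|y|$ and letting $y\to0$, we find $g(x_0)\geq c'$, a contradiction.
\end{pf}

\begin{rem}
{\rm The proof of Theorem \ref{t1.2} uses neither the regularity of $\Gamma$ and $\partial\Omega$ nor any horizontal monotonicity. Concavity served only for uniqueness and for \eqref{e2.4}. So the conclusions of Theorems \ref{t4.1} and \ref{t1.2} hold for any smooth obstacle $\varphi\leq1$ with $\{\varphi\geq0\}$ compact, $u$ being the monotone minimiser of Lemma \ref{l2.1}. The purely local question raised in \cite[Section 1.2]{CRT}, for solutions that need not be monotone in $y$, is not addressed here.}
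\end{rem}

\end{document}
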